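\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\mathrm{d}}
\newcommand\croc[1]{\left\langle #1\right\rangle}

\title[The Lag Time of Polymerization Processes]{The Limiting Law of the Lag Time of Nucleated Polymerization Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the polymerization model of Robert and Sun, with total mass $N$, in which polymers smaller than a nucleus size $n$ break at a rate of order $\Phi(N)$. The lag time $L^N_\delta$ is the first instant when stable polymers carry a fraction $\delta$ of the mass. Robert and Sun showed that it is of order $\Psi(N)=\Phi(N)^{n-2}/N$, provided that $\Psi(N)\gg\log N$, that fragmentation is monotone and that growth is fast enough. We remove the last two conditions and prove that $L^N_\delta/\Psi(N)$ converges to an exponential law, whose parameter is the nucleation constant times the survival probability of a branching process. For bounded growth rates, under an irreducibility condition, we treat every scaling function $\Phi$: the polymerized mass follows a deterministic curve with a random time shift, and the law of $L^N_\delta$ is obtained for all $\delta$ below the supremum $\delta^*$ of this curve. Above $\delta^*$ the lag time is exponentially large in $N$. This last fact is proved for a general class of models with slow fragmentation, and for uniform fragmentation with a constant growth rate in the whole supercritical range.
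\end{abstract}

\maketitle

\section{Introduction}
In experiments on protein aggregation, a solution of monomers remains almost unchanged for a long time and then polymerizes abruptly. The length of the quiet period, the \emph{lag time}, differs widely between identical experiments. Robert and Sun~\cite{RS} explained this variability with a Markovian model of the reactions
\[
\mathcal X_1+\mathcal X_k\longrightarrow \mathcal X_{k+1},\qquad
\mathcal X_k\longrightarrow \mathcal X_{k_1}+\cdots+\mathcal X_{k_p},\quad k_1+\cdots+k_p=k,
\]
where $\mathcal X_k$ is a polymer of size $k$. The total mass is $N$. A polymer of size $k$ grows at rate $\lambda_k$ times the concentration of monomers. It breaks at rate $\mu_k\Phi(N)$, with $\Phi(N)\to\infty$, if $k$ is less than the \emph{nucleus size} $n\ge3$. Otherwise it is called \emph{stable} and breaks at a fixed rate $\mu$.

\subsection*{From Nucleation to the Lag Time}
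Let $T^N$ be the time at which the first stable polymer appears, and $L^N_\delta$ the first time at which the mass of stable polymers is at least $\delta N$. Put
\[
\Psi(N)=\frac{\Phi(N)^{n-2}}{N},\qquad \overline\rho=\lambda_1\prod_{k=2}^{n-1}\frac{\lambda_k}{\mu_k},\qquad r_N=\frac{\overline\rho}{\Psi(N)},
\]
and let $E_a$ denote an exponential variable with parameter $a$. When $\Psi(N)\gg\log N$, it is shown in~\cite{RS} that $T^N/\Psi(N)$ converges in distribution to $E_{\overline\rho}$. For the lag time, Theorem~2 of~\cite{RS} gives the order of magnitude: $L^N_\delta/\Psi(N)$ is tight in $(0,\infty)$. It assumes a monotonicity property of fragmentation and that $\delta<1-\kappa_0\mu/\inf_k\lambda_k$, for a sufficiently large constant $\kappa_0$. This leaves open the law of the lag time, the true range of the parameters, and the behavior for other scalings. We are not aware of any later progress on these questions.

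\subsection*{The Main Results}
Let $q$ be the survival probability of the branching process formed by the stable descendants of one nucleus when monomers are not depleted.
\begin{enumerate}
\item[1.] \emph{The limiting law} (Theorem~\ref{th1}). If $\Psi(N)\gg\log N$ and $q>0$, then
\begin{equation}\label{main}
\lim_{N\to\infty}L^N_\delta/\Psi(N)=E_{q\overline\rho}
\end{equation}
in distribution, for $\delta$ in an interval $(0,\delta_0)$ which contains that of~\cite{RS}. If $q=0$, the limit is infinite for all $\delta$. The growth rates are arbitrary and no monotonicity is assumed.
\item[2.] \emph{All scalings} (Theorem~\ref{th2}). For bounded growth rates and irreducible dynamics, the fraction of mass in stable polymers is uniformly close to $m(t-\Theta_N)$, where $m$ is deterministic and $\Theta_N$ is a random time. For every $\delta<\delta^*=\sup m$, the lag time is within $O(1)$ of $\Theta_N$, and
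\[
\Theta_N\approx\begin{cases}
\alpha^{-1}\log N+\Psi(N)E_{q\overline\rho}&\text{if } r_N\to0,\\
\alpha^{-1}\log (N/W_r)&\text{if } r_N\to r\in(0,\infty),\\
\alpha^{-1}(n-2)\log\Phi(N)+\text{constant}&\text{if } r_N\to\infty.
\end{cases}
\]
Here $\alpha$ is the Malthusian exponent of the branching process and $W_r$ is a martingale limit. In particular~\eqref{main} holds for all $\delta<\delta^*$ when $\Psi(N)\gg\log N$, and this condition on $\Psi$ is necessary.
\item[3.] \emph{The critical threshold} (Theorem~\ref{th3}). For $\delta>\delta^*$, the lag time exceeds $e^{cN}$ with high probability in two cases. The first is that of small $\mu$, for a class of fragmentation measures containing the three examples of~\cite{RS}. The second is uniform binary fragmentation with a constant growth rate $\lambda$, in the whole range where $q>0$. This range is exactly $\lambda>n\mu/2$.
\end{enumerate}

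\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item[(i)] One always has $q<1$. Thus the lag time and the first nucleation time have different limits, and only the former depends on how polymers break.
\item[(ii)] In general $\delta^*$ is not the long-run value of the mass: for small $\mu$ the curve $m$ overshoots.
\item[(iii)] Outside the two cases of Theorem~\ref{th3}, we prove for $\delta>\delta^*$ only that $L^N_\delta-\Theta_N\to\infty$. For unbounded growth rates we do not claim that $\delta_0$ is optimal. The value $\delta=\delta^*$ is not treated.
\end{enumerate}

\subsection*{Literature}
The model, and the view of polymerization as repeated nucleation attempts each followed by a branching phase, are due to~\cite{RS}. We replace their estimates of occupation measures by one linear test function, and their monotone coupling by a supermartingale. Szavits-Nossan et al.~\cite{Sz} approximate the lag time of a coarse-grained model by an exponential waiting time plus a growth time. Limit theorems for models with few species are proved by Doumic et al.~\cite{DER}.

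It is classical that a population leaving an unstable equilibrium follows a deterministic path with a random delay. For finitely many types see Barbour et al.~\cite{BHKK} and Baker et al.~\cite{BCHK}, whose general scheme we follow in Section~\ref{sec5}. Here there are infinitely many types, a fast subsystem, and an immigration rate of arbitrary order. For laws of large numbers with countably many types see Barbour and Luczak~\cite{BL}.

Our limiting equation is a closed version of the discrete prion equation, see Doumic et al.~\cite{DGL}. Global stability of prion equations has been obtained through a reduction to finitely many equations, see Pr\"uss et al.~\cite{PPWZ} and Gabriel~\cite{Ga}. In Section~\ref{sec6} we use instead the small-gain idea of Angeli and Sontag~\cite{AS}, applied to the hazard rate order.

\subsection*{Outline of the Paper}
Section~\ref{sec2} sets out the model and the assumptions. Section~\ref{sec3} studies the creation of nuclei. The three theorems are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6} respectively.

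\section{Stochastic Model}\label{sec2}
Let $\mathcal S_N$ be the set of sequences $u=(u_k)_{k\ge1}$ of non-negative integers with $\sum_k ku_k=N$, and let $e_k$ be the $k$th unit vector. The process $(U^N(t))$ on $\mathcal S_N$ has generator
\begin{multline*}
\Omega g(u)=\sum_{k\ge1}\lambda_ku_k\frac{u_1}{N}\,[g(u+e_{k+1}-e_k-e_1)-g(u)]\\
+\sum_{k\ge2}\mu^N_ku_k\int[g(u+y-e_k)-g(u)]\,\nu_k(\diff y),
\end{multline*}
where the term $k=1$ is absent if $u_1=1$. Here $\mu_k^N=\mu_k\Phi(N)$ for $k<n$ and $\mu_k^N=\mu$ for $k\ge n$, all rates are positive, and $\nu_k$ is a probability on $\mathcal S_k\setminus\{e_k\}$. We write $\Phi$ for $\Phi(N)$ and assume only that $\Phi\to\infty$. Put $\underline\lambda=\inf_k\lambda_k$ and $\overline\lambda=\sup_k\lambda_k$. Fragments of size less than $n$, monomers included, are called \emph{unstable}. Their mean total mass under $\nu_k$ is denoted by $\ell_k$.

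\subsection*{Assumptions}
The first assumption is in force throughout. It is equivalent to Condition~A-3 of~\cite{RS}. The other two are used only where stated.
\begin{enumerate}
\item[H1)] There are $K>n$ and $\eps_0>0$ such that the unstable fragments of any stable polymer have total mass less than $K$, and a polymer of size $k\ge K$ has at least two stable fragments with probability at least $\eps_0$.
\item[H2)] $\overline\lambda<\infty$, and size $n$ can be reached from every larger size by growths and fragmentations of stable polymers.
\item[H3)] $\underline\lambda>0$, the number of fragments is at most some $b_0$, $\ell_k>0$ for all $k\ge n$, and $\int\sum_{i\ge1}y_i\,i^{-1/2}\,\nu_k(\diff y)\le Ck^{-1/2}$.
\end{enumerate}
Under H1 a polymer of size at least $K$ always leaves a stable fragment. \emph{Uniform fragmentation} cuts a polymer of size $k$ at one of its $k-1$ bonds, chosen uniformly. If $0<\underline\lambda\le\overline\lambda<\infty$, it satisfies H1--H3. So do the binomial and multinomial fragmentations of~\cite{RS}, because $\E[1/(1+B)]\le1/(kp)$ for a binomial variable $B$ with parameters $(k,p)$.

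\subsection*{Notation}
The stable part of the state is $Y=(u_k)_{k\ge n}$. With $I_p(k)=k^p$ and $\croc{Y,f}=\sum_{k\ge n}Y_kf_k$, define
\begin{gather*}
P=\croc{Y,I_0},\qquad M=\croc{Y,I_1},\qquad V=\croc{Y,I_2},\\
M_o=\sum_{k=2}^{n-1}ku_k,\qquad x=\frac{u_1}{N}=1-\frac{M+M_o}{N},\qquad \iota=\lambda_{n-1}xu_{n-1}.
\end{gather*}
So $\iota$ is the rate of creation of nuclei. We write $M(t)$ for the value of $M$ at $U^N(t)$, and similarly for other functions. Then
\[
L_\delta^N=\inf\{t:M(t)\ge\delta N\},\qquad T^N=\inf\{t:Y(t)\ne0\}.
\]
Let $\sigma_R$ be the first time at which the stable mass is at least $R$. For a function $g$, $\Gamma g$ is the sum over transitions of the rate times the squared jump of $g$; it is the density of the previsible increasing process of the martingale part of $g(U^N(t))$. Positive constants $C$ and $c$ do not depend on $N$ and may change from line to line. Inequalities are meant for $N$ large.

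\subsection*{Condition for the Initial State}
The theorems assume that, in probability,
\begin{equation}\tag{I}\label{init}
Y(0)=0,\qquad \frac{M_o(0)}{N}\to0,\qquad \frac{1}{1+r_N}\sum_{k=2}^{n-1}\Phi^{k-n}U_k^N(0)\to0 .
\end{equation}
This holds for $U^N(0)=Ne_1$ and for the initial states allowed in~\cite{RS}. Auxiliary results are stated for deterministic sequences of initial states. By conditioning and extracting subsequences, they extend to random states satisfying the hypotheses in probability. They can therefore be applied at stopping times.

\subsection*{The Branching Process}
In the process $Z=(Z_k)_{k\ge n}$, polymers evolve independently. One of size $k$ grows at rate $\lambda_k$ and breaks at rate $\mu$ according to $\nu_k$, and unstable fragments are discarded. Unless otherwise stated $Z(0)=e_n$. The process $Z^r$ has, in addition, a Poisson immigration of polymers of size $n$ at rate $r$.

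We say that $Z$ \emph{survives} if its jump chain never hits $0$. This includes a possible explosion. Let $q_k$ be the probability of survival from $e_k$, and $q=q_n$. Almost surely $Z$ leaves each of the finite sets $\{0<\croc{z,I_1}<R\}$, hence
\begin{equation}\label{qR}
q(R):=\P(Z\text{ reaches a mass}\ge R)\downarrow q\qquad\text{as }R\to\infty .
\end{equation}

\section{The Creation of Nuclei}\label{sec3}
We first show that small polymers carry a negligible mass. We then compute the flow of nuclei by weighting each small polymer with its approximate chance of becoming stable.

\begin{lemma}\label{small}
For any initial state, $\E\int_0^t(M_o+\iota)\diff s\le CN(1+t)/\Phi$. If $M_o(0)=o(N)$, then $\sup\{M_o(t)/N:t\le e^N\Phi^n\}\to0$ in probability.
\end{lemma}
\begin{proof}
Let $B=\sum_{k=2}^{n-1}(k-1)u_k$, so that $M_o/2\le B\le M_o$. The upward jumps of $B$ have size at most $K$ and total rate at most $CN$. Fragmentations of small polymers lower $B$ by at least $1$, at a total rate at least $c\Phi B$. Hence $\Omega B\le CN-c\Phi B$, which gives the first claim since $\iota\le CM_o$.

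Define $\theta$ by $e^{K\theta}=\sqrt\Phi$ and fix $\eps>0$. Then
\[
\Omega e^{\theta B}\le e^{\theta B}\big(CN\sqrt\Phi-c\Phi B\big)\le CN\sqrt\Phi\,e^{\theta\eps N},
\]
because the middle term is negative when $B\ge\eps N$. By optional stopping, $B$ reaches $2\eps N$ before time $e^N\Phi^n$ with probability at most $(1+CNe^N\Phi^{n+1})\Phi^{-\eps N/(2K)}$, which tends to $0$.
\end{proof}

For $2\le k\le n$ let $w_k=\prod_{j=k}^{n-1}\lambda_j/(\mu_j\Phi)$, and put
\[
D=\sum_{k=2}^{n-1}w_ku_k,\qquad \widetilde D=\sum_{k=2}^{n-1}2^{n-k}w_ku_k,\qquad J=r_N+\Phi D .
\]
Note that $\iota\le CJ$, and that the last condition in~\eqref{init} says $D(0)=o(1+r_N)$.

\begin{lemma}
The jumps of $D$ and $\widetilde D$ are $O(1/\Phi)$, and
\begin{align}
\Omega\widetilde D&\le Cr_N-c\Phi\widetilde D+CP/\Phi,\label{D1}\\
|\Omega D+\iota-r_N|&\le C(1-x+1/\Phi)J+CP/\Phi,\label{D2}\\
\Gamma D+\Gamma\widetilde D&\le C(J+P)/\Phi.\label{D3}
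\end{align}
\end{lemma}
\begin{proof}
We have $\lambda_1Nw_2=r_N$, $\lambda_kw_{k+1}=\mu_k\Phi w_k$ and $w_n=1$. The creation of dimers contributes $r_N(1+O(1-x))$ to $\Omega D$. By H1, the fragmentation of stable polymers contributes $O(P/\Phi)$. The fragments of a polymer of size $k<n$ have total weight $O(w_k/\Phi)$, so such a polymer contributes to $\Omega D+\iota$ the amount
\[
x\lambda_k(w_{k+1}-w_k)-\mu_k\Phi w_k+O(w_k)=-(1-x)\mu_k\Phi w_k+O(w_k).
\]
This proves~\eqref{D2}. With the weights $2^{n-k}w_k$, the gain by growth is at most half of the loss by fragmentation, which gives~\eqref{D1}. Finally, the sum over transitions of the rate times the absolute jump is $O(J+P/\Phi)$, and~\eqref{D3} follows.
\end{proof}

\begin{prop}\label{flow}
Assume that $r_N\to r<\infty$, $M_o(0)=o(N)$ and $D(0)\to0$.
\begin{enumerate}
\item[(a)] If $r=0$ and $Y(0)=0$, then $r_NT^N\to E_1$ in distribution and $D(T^N)\to0$ in probability.
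\item[(b)] If $Y(0)=z$ does not depend on $N$, then $Y$ stopped at $\sigma_R$ converges in distribution to $Z^r$ started from $z$ and stopped at $\sigma_R$. Moreover $D\to0$ in probability, uniformly on $[0,t_0\wedge\sigma_R]$, for every $t_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tau=T^N\wedge(t_0/r_N)$ in case (a) and $\tau=\sigma_R\wedge t_0$ in case (b). Then $r_N\tau$ and $\int_0^\tau P\diff s$ are bounded by constants, and $\sup_{t<\tau}(1-x(t))\to0$ by Lemma~\ref{small}. By~\eqref{D1}, $\E\int_0^\tau J\diff s$ is bounded. By~\eqref{D3} and Doob's inequality, the martingale parts of $D$ and $\widetilde D$ tend to $0$ uniformly on $[0,\tau]$.

Above a level of order $r_N/\Phi$, the drift of $\widetilde D$ is at most $CP/\Phi$. Considering the last time at which $\widetilde D$ was below this level, or time $0$ if there is none, we get $\sup_{t\le\tau}\widetilde D(t)\to0$. Integration of~\eqref{D2} now gives
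\begin{equation}\label{clock}
\sup_{t\le\tau}\Big|\int_0^t\iota(s)\diff s-r_Nt\Big|\to0\quad\text{in probability.}
\end{equation}
Represent the number of occurrences of each reaction as a unit Poisson process evaluated at its integrated rate, see~\cite[Chapter~6]{EK}. Then $T^N$ is the time at which $\int\iota$ reaches a unit exponential variable, and (a) follows from~\eqref{clock} since $t_0$ is arbitrary.

For (b), build $Z^r$ from the same Poisson processes. Before $\sigma_R$, only finitely many reactions change $Y$. The clock of nucleation reads $rt+o(1)$, and the other clocks run at the same speed as for $Z^r$, up to a factor $x\to1$. By induction on the jumps, the successive states coincide with high probability and the jump times converge.
\end{proof}

\begin{corollary}\label{trials}
Assume~\eqref{init} and $r_N\to0$. For $R>n$, $r_N\sigma_R$ converges in distribution to $E_{q(R)}$, and $Y(\sigma_R)$ to $Z(\sigma_R)$ conditioned on $\sigma_R<\infty$.

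If $\overline\lambda<\infty$, let $\tau_t$ be the first time at which $Y$ has been non-zero for $t$ consecutive units of time. Then $r_N\tau_t\to E_{\P(Z(t)\ne0)}$, $Y(\tau_t)$ converges to $Z(t)$ conditioned on $Z(t)\neq0$, $D(\tau_t)\to0$, and $\sup_{s\le\tau_t}M(s)$ is tight.
\end{corollary}
\begin{proof}
A \emph{trial} starts when $Y$ jumps from $0$ to $e_n$. It fails if $Y$ returns to $0$ before its mass reaches $R$. By Proposition~\ref{flow} and Lemma~\ref{small}, a trial has a tight duration and converges to a copy of the stopped process $Z$. After a failure, the hypotheses of Proposition~\ref{flow}(a) hold again.

By the strong Markov property, the waiting times between trials, multiplied by $r_N$, and the trials themselves converge jointly to independent copies of $E_1$ and of $Z$. The sum of a geometric number, with success probability $q(R)$, of copies of $E_1$ has the law of $E_{q(R)}$. The second statement is proved in the same way, since $Z$ does not explode when $\overline\lambda<\infty$.
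\end{proof}

\section{Limiting Law of the Lag Time}\label{sec4}
\subsection{Survival Under Depletion of Monomers}
For $f=(f_k)_{k\ge n}$ with values in $[0,1]$, define
\begin{align*}
\mathcal Rf(k)&=\int\Big(1-\prod_{i\ge n}(1-f_i)^{y_i}\Big)\nu_k(\diff y),\\
\mathcal B_xf(k)&=x\lambda_k(f_{k+1}-f_k)+\mu(\mathcal Rf(k)-f_k).
\end{align*}
By concavity in $\theta$, $\mathcal B_x(\theta f)\ge\theta\mathcal B_xf$ for $\theta\in[0,1]$. The sequence $(q_k)$ solves $\mathcal B_1f=0$. The set $S=\{k:q_k>0\}$ is an initial segment of $\{n,n+1,\ldots\}$, and no size outside $S$ leads to a size in $S$.

When $q>0$, let $\delta_0$ be the supremum of the $\delta\in(0,1)$ for which there exist $a>0$ and $f$ with
\begin{equation}\label{sub}
\inf_{k\in S}f_k>0,\qquad \mathcal B_xf\ge af\quad\text{for all }x\in[1-\delta,1].
\end{equation}

\begin{prop}\label{robust}
If $q>0$, then $\delta_0>0$. If moreover $S$ is finite, then $\sum_{k\in S}Z_k$ tends to infinity along the jump chain, almost surely on survival.
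\end{prop}
\begin{proof}
Start from $f_k=q_k/2$. Select independently, with probability $1/2$, each fragment whose family survives. Then $\mathcal Rf(k)$ is the probability that some fragment is selected, so
\[
\mathcal B_1f(k)\ge\frac\mu4\,\P(\text{at least two fragments of size }k\text{ have surviving families}),
\]
where ``fragments of size $k$'' means those of a polymer of size $k$.

Suppose that $S$ is infinite. From a polymer of size at least $K$, follow a line of stable fragments. Either it undergoes infinitely many reactions or it reaches a size less than $K$. Hence $\inf_kq_k\ge\min_{k<K}q_k>0$, and $\inf_{k\ge K}\mathcal B_1f(k)>0$ by H1. Every $k<K$ leads to $K$ by growth.

Suppose that $S$ is finite. By L\'evy's zero-one law, the conditional probability of extinction $\prod_k(1-q_k)^{Z_k}$ tends to $0$ on survival. As each $q_k<1$, the second claim follows. In particular every $k\in S$ leads to a size $j\in S$ which can have two fragments in $S$, and then $\mathcal B_1f(j)>0$.

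In both cases we spread the strict inequality backwards. If $\mathcal B_1f(j)>0$, a small increase of $f_j$ preserves this inequality and does not decrease $\mathcal B_1f(k)$ for $k\ne j$. It strictly increases $\mathcal B_1f(k)$ if $j$ can be obtained from $k$ in one reaction. After finitely many such steps, $\inf_S\mathcal B_1f>0$, while still $\inf_Sf>0$ and $f=0$ outside $S$. So $\mathcal B_1f\ge2af$ for some $a>0$. Finally $\mathcal B_xf\ge x\mathcal B_1f-(1-x)\mu f\ge af$ for $x$ close to $1$.
\end{proof}

\subsection*{Comparison with the Range of Robert and Sun}
In the proof of~\cite[Proposition~6]{RS}, $k_0$ and $\eps$ are such that a polymer of size $k\ge k_0$ always has a stable fragment and has two with probability at least $\eps$. The constant $\kappa_0$ is chosen so that $(1+\eps)\theta^{k_0-n}>1$, where $\theta=\kappa_0/(1+\kappa_0)$.

Let $\delta<1-\kappa_0\mu/\underline\lambda$ and $f_k=\eta\,\theta^{(k_0-k)^+}$. For $k<k_0$ and $x\ge1-\delta$, we have $\mathcal B_xf(k)\ge((1-\delta)\underline\lambda/\kappa_0-\mu)f_k$. For $k\ge k_0$, we have $\mathcal Rf(k)\ge f_n(1+\eps-\eps f_n)>\eta$ if $\eta$ is small. So $\mathcal B_xf\ge af$ for some $a>0$. Then $\prod_k(1-f_k)^{Z_k}$ is a supermartingale along the jump chain, whence $q\ge f_n>0$, and
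\begin{equation}\label{range}
\delta_0\ge1-\kappa_0\mu/\underline\lambda .
\end{equation}

Under the ordering of fragments used in~\cite{RS}, $\mathcal R$ preserves non-decreasing sequences. In that case~\eqref{range} holds for every $\kappa_0$ such that $Z$ with constant growth rate $\kappa_0\mu$ can survive. Indeed, take $f$ and $a$ from Proposition~\ref{robust} for this rate, and iterate the monotone map $g\mapsto(\kappa_0\mu g_{\cdot+1}+\mu\mathcal Rg)/(\kappa_0\mu+\mu+a)$ from $g=1$. The iterates decrease to a non-decreasing fixed point $g\ge f$. It satisfies $\mathcal B_xg\ge ag$ whenever $x\underline\lambda\ge\kappa_0\mu$.

\subsection{Limit Results}
\begin{lemma}\label{super}
Let~\eqref{sub} hold for $\delta'>\delta$. If $M_o(0)=o(N)$, then
\[
\P\big(L^N_\delta>(2/a)\log N\big)\le\prod_{k\ge n}(1-f_k/2)^{Y_k(0)}+o(1).
\]
\end{lemma}
\begin{proof}
Put $\theta(t)=e^{-at}/2$ and $\Pi(t)=\prod_k(1-\theta(t)f_k)^{Y_k(t)}$. The drift of $\Pi$ is
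\[
\Pi\sum_{k\ge n}\frac{Y_k}{1-\theta f_k}\big[a\theta f_k-\mathcal B_x(\theta f)(k)\big]-\Pi\,\iota\,\theta f_n .
\]
It is non-positive up to the first time $\tau$ at which $x<1-\delta'$. At $t_N=(2/a)\log N$ we have $\Pi(t_N)\ge1-N\theta(t_N)\ge1-1/N$, so $\P(\tau>t_N)\le\Pi(0)/(1-1/N)$. By Lemma~\ref{small}, outside an event of vanishing probability, $\tau\le t_N$ implies $L^N_\delta\le t_N$.
\end{proof}

\begin{theorem}[Law of the Lag Time]\label{th1}
Assume H1, \eqref{init} and $\Psi(N)/\log N\to\infty$.
If $q>0$, then for every $\delta\in(0,\delta_0)$,
\[
\lim_{N\to\infty}\P\big(L^N_\delta>t\,\Psi(N)\big)=e^{-q\overline\rho t},\qquad t\ge0 .
\]
If $q=0$, then $L^N_\delta/\Psi(N)\to\infty$ in probability for every $\delta\in(0,1)$.
\end{theorem}
\begin{proof}
For large $N$ we have $L^N_\delta\ge\sigma_R$. By Corollary~\ref{trials} and~\eqref{qR}, $\liminf_N\P(r_NL_\delta^N>t)\ge e^{-qt}$. This settles the case $q=0$.

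Let $q>0$, and fix an integer $p$ and $\eps>0$. We claim that for every large $R$ there is $t_0$ such that, for large $N$, with probability at least $1-\eps$, $\sum_{k\in S}Y_k\ge p$ at some time in $[\sigma_R,\sigma_R+t_0]$.

If $S$ is finite, the claim holds with $t_0=0$ by Corollary~\ref{trials}, Proposition~\ref{robust} and~\eqref{qR}. If $S$ is infinite, then $\sum_{k\in S}Y_k=P$. Take $R\ge(j+1)pK$. During the first $jp$ fragmentations of stable polymers after $\sigma_R$, we have $M\ge pK$. So, as long as $P<p$, some polymer has size at least $K$. The polymer that breaks is uniform among the stable ones, hence each of these fragmentations increases $P$ with conditional probability at least $\eps_0/p$. No other reaction decreases $P$. Considering $j$ blocks of $p$ fragmentations, we see that $P$ reaches $p$ with probability at least $1-(1-(\eps_0/p)^p)^j$. These fragmentations take a mean time at most $jp/\mu$. The claim follows by choosing $j$ and then $t_0$ large.

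Apply Lemma~\ref{super} at the first time after $\sigma_R$ at which $\sum_{k\in S}Y_k\ge p$. It gives
\[
\limsup_{N\to\infty}\P\big(L^N_\delta>\sigma_R+t_0+(2/a)\log N\big)\le\eps+\big(1-\tfrac12\inf\nolimits_Sf\big)^p .
\]
Since $r_N\log N\to0$, Corollary~\ref{trials} yields $\limsup_N\P(r_NL_\delta^N>t)\le e^{-qt}$.
\end{proof}

\section{The Polymerization Curve}\label{sec5}
In this section H2 holds and $q>0$. We construct the limiting curve, and show that the process follows it once many stable polymers are present or are about to be created.

\subsection{The Deterministic Equation}
Define matrices $G$, $F$ and $A=G+F$, indexed by the sizes $k\ge n$, by
\[
Gf(k)=\lambda_k(f_{k+1}-f_k),\qquad Ff(k)=\mu\Big(\int\sum_{i\ge n}y_if_i\,\nu_k(\diff y)-f_k\Big).
\]
They act on row vectors $\xi$ from the right. For a positive weight $\omega$, let $\ell^1(\omega)$ be the space with norm $\sum_k\omega_k|\xi_k|$. We write $\|\xi\|$ for the norm of $\ell^1(I_1)$. Both $G$ and $F$ are bounded on $\ell^1(I_1)$ and on $\ell^1(I_2)$.

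We use the following form of the Perron--Frobenius theorem, see~\cite[Chapter~V]{Sch}. If the spectral radius of an irreducible positive operator on a Banach lattice exceeds its essential spectral radius, then it is an isolated, algebraically simple eigenvalue, and the operator and its adjoint have strictly positive eigenvectors for it.

Let $Q$ be an irreducible matrix, bounded on $\ell^1(\omega)$, with non-negative off-diagonal entries. Let $s$ be the exponential growth rate of the norm of $e^{tQ}$, and assume that
\begin{equation}\label{PF}
\limsup_{k\to\infty}Q\omega(k)/\omega_k<s .
\end{equation}
For large $b$, the operator $Q+b$ is positive with spectral radius $b+s$. Deleting finitely many rows leaves an operator of smaller norm than $b+s$. So the theorem applies, and $s$ is a simple eigenvalue of $Q$. The rest of the spectrum is a compact subset of $\{|z+b|\le b+s\}\setminus\{s\}$, so its real parts stay away from $s$.

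For $Q=A$ we have $AI_1\le\overline\lambda$. The sequence $f$ of Proposition~\ref{robust} satisfies $Af\ge\mathcal B_1f\ge af$, so the growth rate $\alpha$ is positive and~\eqref{PF} holds with $\omega=I_1$. There are therefore $\beta<\alpha$ and positive eigenvectors $\pi$ and $h$ such that $\|\pi\|=\croc{\pi,h}=1$, $h\le CI_1$, and
\begin{equation}\label{gap}
\|\xi e^{tA}-e^{\alpha t}\croc{\xi,h}\pi\|\le Ce^{\beta t}\|\xi\|,\qquad t\ge0.
\end{equation}
We also have, for $x\in[0,1]$,
\begin{equation}\label{hV}
|Gh|\le Ch,\qquad (xG+F)I_2\le3\overline\lambda I_1\le\tfrac\alpha4I_2+Ch .
\end{equation}
The first bound holds because $-\overline\lambda h\le Gh=\alpha h-Fh\le(\alpha+\mu)h$. The last one holds because $h>0$.

The limiting equation is
\begin{equation}\label{ODE}
\xi'=\xi\big((1-\|\xi\|)G+F\big)=\xi A-\|\xi\|\,\xi G .
\end{equation}
Its vector field is Lipschitz on $\Delta=\{\xi\ge0:\|\xi\|\le1\}$. This set is invariant, since $\|\xi\|'=(1-\|\xi\|)\croc{\xi,\lambda}-\mu\croc{\xi,\ell}$. Let $\varphi_t$ be the flow on $\Delta$.

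\begin{lemma}\label{entrance}
Equation~\eqref{ODE} has a unique solution $\gamma:\R\to\Delta$ with $e^{-\alpha t}\gamma(t)\to\pi$ as $t\to-\infty$. If $s_j\to-\infty$ and $\xi^j\in\Delta$ are such that $e^{-\alpha s_j}\|\xi^j\|$ is bounded and $e^{-\alpha s_j}\croc{\xi^j,h}\to1$, then for every $T$,
\[
\sup_{s_j\le t\le T}\|\varphi_{t-s_j}(\xi^j)-\gamma(t)\|\to0 .
\]
\end{lemma}
\begin{proof}
A solution on $[s,\infty)$ satisfies
\begin{equation}\label{Duh}
\xi(t)=\xi(s)e^{(t-s)A}-\int_s^t\|\xi(u)\|\,\xi(u)Ge^{(t-u)A}\diff u .
\end{equation}
Suppose that $\|\xi(s)\|\le be^{\alpha s}$. Then $y(t)=e^{-\alpha t}\|\xi(t)\|$ is at most $Cb+C\int_s^te^{\alpha u}y(u)^2\diff u$. So $y\le2Cb$ up to a time that depends only on $b$. Since $\|\xi\|\le1$, it follows that $y\le b'$ on $[s,\infty)$, with $b'$ depending only on $b$.

For two such solutions put $d(t)=e^{-\alpha t}\|\xi(t)-\tilde\xi(t)\|$ and $\eps=e^{-\alpha s}|\langle\xi(s)-\tilde\xi(s),h\rangle|$. By~\eqref{gap} and~\eqref{Duh},
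\[
d(t)\le\eps+Cb\,e^{-(\alpha-\beta)(t-s)}+Cb'\int_s^te^{\alpha u}d(u)\diff u .
\]
By Gronwall's lemma, $\sup_{s\le t\le T}\|\xi(t)-\tilde\xi(t)\|\to0$ when $s\to-\infty$ and $\eps\to0$.

The solution $\xi^s$ with $\xi^s(s)=e^{\alpha s}\pi$ satisfies $\|\xi^s(t)-e^{\alpha t}\pi\|\le Ce^{2\alpha t}$, by~\eqref{Duh}. The previous estimate therefore shows that $(\xi^s)$ is Cauchy as $s\to-\infty$. Its limit is $\gamma$, and the same estimate gives uniqueness and the last claim.
\end{proof}

We define
\[
m(t)=\|\gamma(t)\|,\qquad\delta^*=\sup_{t\in\R}m(t).
\]
One has $\delta^*\ge\delta_0$. Indeed, if~\eqref{sub} held with $\delta\ge\delta^*$, the positive bounded function $\croc{\gamma(t),f}$ would grow at least like $e^{at}$.

\subsection{Convergence to the Curve}
\begin{lemma}\label{LLN}
If $V(0)=O(N)$, then $\sup_{t\le T}\|Y(t)/N-\varphi_t(Y(0)/N)\|\to0$ in probability.
\end{lemma}
\begin{proof}
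The drift of $Y$ is $Y(xG+F)+\iota e_n$. By Lemma~\ref{small}, the terms due to $\iota$ and to the presence of $M_o$ in $x$ have an integral $o(N)$ in mean. By Gronwall's lemma it suffices to show that the martingale part $\mathcal M$ of $Y$ is $o(N)$ in norm.

Since $\Omega V\le CN$, we have $\E V(t)=O(N)$ on $[0,T]$. As $\Gamma Y_k\le C(V+\iota)$, each coordinate satisfies $\E\sup_{t\le T}|\mathcal M_k|=O(\sqrt N)$. For $j\ge n$, a reaction of a polymer of size $i$ changes the coordinates of index larger than $j$ by at most $5i^2/j$ in norm. Bounding $\mathcal M_k$ by its total variation gives $\E\sum_{k>j}k\sup_{t\le T}|\mathcal M_k|=O(N/j)$. Let $N$ and then $j$ tend to infinity.
\end{proof}

The next function accounts for the stable polymers, for the small ones, and for the nuclei still to come:
\[
H=\croc{Y,h}+h_n(D+r_N/\alpha).
\]

\begin{prop}\label{takeoff}
Assume that $H_N=H(0)$ tends to infinity, that $H_N=o(N)$, $V(0)=O(H_N)$ and $M_o(0)=o(N)$. With $\theta_N=\alpha^{-1}\log(N/H_N)$, for every $T$,
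\[
\sup_{0\le t\le\theta_N+T}\|Y(t)/N-\gamma(t-\theta_N)\|\to0\quad\text{in probability.}
\]
\end{prop}
\begin{proof}
Since $H_N\ge cr_N$, we have $\theta_N=O(\log\Phi)$, and so $\theta_N/\Phi\to0$. This is why no condition on the growth of $\Phi$ is needed.

\emph{Moments.} We start from
\begin{equation}\label{driftH}
\Omega\croc{Y,h}=\alpha\croc{Y,h}-(1-x)\croc{Y,Gh}+h_n\iota .
\end{equation}
Put $\widetilde H=\croc{Y,h}+C_1\widetilde D+C_1^2r_N$ and $\widetilde V=V+C_1\widetilde D+C_1^2r_N$. For $C_1$ large, \eqref{D1}, \eqref{hV} and $\iota\le C\Phi D$ give
\[
\Omega\widetilde H\le(\alpha+C_2(1-x))\widetilde H-cJ+C\widetilde V/\Phi,\qquad
\Omega\widetilde V\le\tfrac\alpha2\widetilde V+C\widetilde H .
\]
Let $\mathcal E(t)=\exp(-\alpha t-C_2\int_0^t(1-x))$, $g_1(t)=\E[\mathcal E\widetilde H(t)]$ and $g_2(t)=\E[\mathcal E\widetilde V(t)]$. Then
\[
g_1'\le Cg_2/\Phi-c\,\E[\mathcal EJ],\qquad g_2'\le-\tfrac\alpha2g_2+Cg_1 .
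\]
On $[0,\theta_N]$ this gives $\sup g_2\le CH_N+C\sup g_1$ and $\sup g_1\le CH_N+C(\theta_N/\Phi)\sup g_2$. So both functions are $O(H_N)$. If $\zeta$ is the time at which $\int_0^t(1-x)$ reaches $1$, we obtain, for $t\le\theta_N$,
\begin{equation}\label{mom}
\E[V(t);t\le\zeta]\le CH_Ne^{\alpha t},\qquad\E\int_0^{\theta_N\wedge\zeta}e^{-\alpha u}J(u)\diff u\le CH_N .
\end{equation}

\emph{Depletion.} Fix $s<0$ and let $t_N=\theta_N+s$, so that $H_Ne^{\alpha t_N}=Ne^{\alpha s}$. Call a variable \emph{negligible} if it tends to $0$ in probability when $N\to\infty$ and then $s\to-\infty$. The mass $M$ increases at mean rate at most $\overline\lambda P+n\iota$. By~\eqref{mom} and Lemma~\ref{small}, the expectations of $\int_0^{t_N\wedge\zeta}(1-x)$ and of $\sup_{t\le t_N\wedge\zeta}M(t)/N$ are at most $Ce^{\alpha s}+o(1)$. Hence $\P(\zeta\le t_N)\le Ce^{\alpha s}+o(1)$, and both $\int_0^{t_N}(1-x)$ and $\sup_{t\le t_N}(1-x)$ are negligible.

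\emph{Exponential growth.} By~\eqref{D2}, \eqref{D3} and~\eqref{driftH},
\[
|\Omega H-\alpha H|\le C(1-x)H+C(1-x+1/\Phi)J+CV/\Phi,\qquad\Gamma H\le C(V+J).
\]
Let $y(t)=e^{-\alpha t}H(t)/H_N$. By~\eqref{mom}, its martingale part stopped at $t_N\wedge\zeta$ has variance $O(1/H_N)$. Again by~\eqref{mom}, the terms in $J$ and $V$ of its drift have negligible integrals. So $|y(t)-1|\le\eta+C\int_0^t(1-x)y$ on $[0,t_N]$, with $\eta$ negligible. By Gronwall's lemma, $y(t_N)-1$ is negligible.

As $D+r_N=O(N/\Phi)$, it follows that $e^{-\alpha s}\croc{Y(t_N)/N,h}-1$ is negligible. Moreover, for every $b$,
\[
\limsup_{N\to\infty}\P\big(V(t_N)>bNe^{\alpha s}\big)\le C/b+Ce^{\alpha s},
\]
and $\|Y\|\le V$. Lemma~\ref{LLN}, applied from time $t_N$, and Lemma~\ref{entrance} show that the supremum over $[t_N,\theta_N+T]$ is negligible. On $[0,t_N]$, both $Y/N$ and $\gamma(\cdot-\theta_N)$ are negligible. The supremum in the statement does not depend on $s$, so it tends to $0$.
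\end{proof}

\begin{lemma}\label{W}
For $r\ge0$, $e^{-\alpha t}(\croc{Z^r(t),h}+h_nr/\alpha)$ is a martingale bounded in $L^2$, and $\E\croc{Z^r(t),I_2}=O(e^{\alpha t})$. For $r=0$ and $Z(0)=e_n$, its limit $W$ is positive almost surely on survival. For $r>0$ and $Z^r(0)=0$, its limit is
\[
W_r=\sum_{i\ge1}e^{-\alpha s_i}W^{(i)}>0,
\]
where $(s_i)$ is a Poisson process with rate $r$ and the $W^{(i)}$ are independent copies of $W$, independent of $(s_i)$.
\end{lemma}
\begin{proof}
The martingale property follows from $Ah=\alpha h$, and the moment bound from~\eqref{hV}. The previsible increasing process has density at most $Ce^{-2\alpha t}(r+\croc{Z^r(t),I_2})$, which gives the $L^2$ bound. In particular the limit is positive with some probability $p_k>0$ when $r=0$ and $Z(0)=e_k$.

Take $K'\ge K$ with $\overline\lambda/K'<\eps_0\mu$. While all sizes are at least $K'$, the process $e^{-\overline\lambda t/K'}\croc{Z(t),I_1}$ is a non-negative supermartingale, and the number of polymers dominates a Yule process with rate $\eps_0\mu$. This cannot last forever. So every family eventually has a member of size less than $K'$, and $\inf_kp_k>0$. By L\'evy's zero-one law, $W>0$ on survival.

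Splitting $Z^r$ into the families of the immigrants shows that its limit is at least the series. Both have mean $h_nr/\alpha$, so they are equal.
\end{proof}

\begin{theorem}[Polymerization Curve]\label{th2}
Assume H1, H2, \eqref{init} and $q>0$, and that $r_N\to r\in[0,\infty]$. There are random times $\Theta_N$ such that, for every $T$,
\begin{equation}\label{curve}
\sup_{0\le t\le\Theta_N+T}\|Y(t)/N-\gamma(t-\Theta_N)\|\to0\quad\text{in probability,}
\end{equation}
and the following limits hold in distribution.
\begin{enumerate}
\item[(a)] If $r=0$, then $(\Theta_N-\alpha^{-1}\log N)/\Psi(N)\to E_{q\overline\rho}$.
\item[(b)] If $0<r<\infty$, then $\Theta_N-\alpha^{-1}\log N\to-\alpha^{-1}\log W_r$.
\item[(c)] If $r=\infty$, then $\Theta_N-\alpha^{-1}(n-2)\log\Phi(N)\to\alpha^{-1}\log(\alpha/(h_n\overline\rho))$.
\end{enumerate}
For $0<\delta<\delta^*$, let $t_\delta=\inf\{t:m(t)\ge\delta\}$ and $t^+_\delta=\inf\{t:m(t)>\delta\}$, which are equal except for countably many $\delta$. Then, for every $\eps>0$,
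\[
\P\big(t_\delta-\eps\le L^N_\delta-\Theta_N\le t_\delta^++\eps\big)\to1 .
\]
For $\delta>\delta^*$, $L^N_\delta-\Theta_N\to\infty$ in probability.
\end{theorem}
\begin{proof}
In case (c), Proposition~\ref{takeoff} applies at time $0$, with $H_N\sim h_nr_N/\alpha$. We take $\Theta_N=\theta_N$.

In case (b), use Proposition~\ref{flow}(b), Lemma~\ref{W} and a diagonal argument. If $\tau_N=t_N$ tends to infinity slowly enough, then $e^{-\alpha t_N}H(\tau_N)\to W_r$ in distribution, $e^{-\alpha t_N}V(\tau_N)$ is tight, and $e^{\alpha t_N}+\sup_{t\le\tau_N}M(t)=o(N)$ in probability.

In case (a), take $\tau_N=\tau_{t_N}$ as in Corollary~\ref{trials}, again with $t_N\to\infty$ slowly. The same statements hold with $W_r$ replaced by $W$ conditioned on $W>0$. In addition $r_N\tau_N\to E_q$ and $r_Nt_N\to0$.

In both cases Proposition~\ref{takeoff} applies at the stopping time $\tau_N$. It gives~\eqref{curve} with
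\[
\Theta_N=\tau_N+\frac1\alpha\log\frac N{H(\tau_N)}=(\tau_N-t_N)+\frac{\log N}\alpha-\frac1\alpha\log\big(e^{-\alpha t_N}H(\tau_N)\big),
\]
since both terms in~\eqref{curve} are small before $\tau_N$. This proves (a) and (b). The statements on $L^N_\delta$ follow from~\eqref{curve}.
\end{proof}

\section{The Critical Threshold}\label{sec6}
We now assume H2 and H3. The aim is to show that, after its first rise, the mass does not exceed $\delta^*$ by a fixed amount for an exponentially long time. We reduce this to a property of Equation~\eqref{ODE}, which we then verify in two cases. For a solution $\xi$ of~\eqref{ODE}, the letters $P$, $M$, $V$ denote $\croc{\xi,I_p}$ for $p=0,1,2$. Note that $P\ge M^2/V$.

Let $k_{\min}$ be the smallest fragment of a polymer of size $k$. By H3, $\P(k_{\min}\le t)\le C\sqrt{t/k}$, so $\E k_{\min}\ge ck$. The squares of the fragments sum to at most $k(k-k_{\min})$. Hence, along solutions,
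\begin{equation}\label{Vode}
V'\le3\overline\lambda(1-M)-c\mu V .
\end{equation}
Put $\mathcal K_b=\{\xi\in\Delta:\|\xi\|\ge1/b,\ \croc{\xi,I_2}\le b\}$. When $q>0$, $\gamma(0)$ belongs to some $\mathcal K_b$. This follows from~\eqref{Vode}, Fatou's lemma, and Lemma~\ref{entrance} with $\xi^j=e^{\alpha s_j}e_n/h_n$. The property we need is the following.
\begin{enumerate}
\item[(T)] There is $m_->0$ such that, for all $b$ and $\eps>0$, there is $T$ with
$m_-\le\|\varphi_t(\xi)\|\le\delta^*+\eps$ for all $\xi\in\mathcal K_b$ and $t\ge T$.
\end{enumerate}

\subsection{Exponential Estimates}
\begin{prop}\label{expo}
Assume~\eqref{init}, $q>0$ and (T). For $\delta>\delta^*$, there is $c>0$ such that $\P(L^N_\delta\le e^{cN})\to0$.
\end{prop}
\begin{proof}
\emph{Large polymers.} Fix $\theta>0$ with $\overline\lambda(e^\theta-1)\le\mu/4$. For $0<\eta\le2^{-b_0-3}$ and $t\le t_0$, put
\[
\eta(t)=\eta e^{-\mu(t_0-t)/2},\qquad\Xi(t)=\prod_{k\ge n}\big(1+\eta(t)e^{\theta k}\big)^{Y_k(t)} .
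\]
Expand the product over the fragments, each of which has size at most $k-k_{\min}$. The contribution of a polymer of size $k$ to the drift of $\Xi$ is at most
\[
\Xi\,\frac{\eta(t)e^{\theta k}}{1+\eta(t)e^{\theta k}}\Big[\frac\mu2+\frac\mu4+\mu\big(b_0\E e^{-\theta k_{\min}}+2^{b_0}\eta-1\big)\Big].
\]
The bracket is negative for large $k$, so this is at most $C\eta(t)\Xi$. Nucleation contributes at most $CN\eta(t)\Xi$. Since $\Xi(0)=1$, we get $\E\,\Xi(t_0)\le e^{C\eta N}$.

We have $\log(1+e^{\theta k}/k)\ge ck$, and so, by concavity, $\log(1+\eta e^{\theta k})\ge c\min(\eta k^2,k)$. By Markov's inequality there is $b_1$, independent of $\eta$ and $t_0$, such that, with probability at least $1-e^{-\eta N}$,
\begin{equation}\label{tails}
\sum_{k\le1/\eta}k^2Y_k(t_0)\le b_1N,\qquad\sum_{k>1/\eta}kY_k(t_0)\le b_1\eta N .
\end{equation}

\emph{One block of time.} Given $T$ and $\eps$, there are $\eps',c>0$ such that, from any state,
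\begin{equation}\label{block}
\P\Big(\sup_{t\le2T}\big|M(t)/N-\|\varphi_t(Y(0)/N)\|\big|>\eps,\ \sup_{t\le2T}M_o(t)\le\eps'N\Big)\le e^{-cN}.
\end{equation}
To see this, regard $(Y/N,M/N)$ as an element of $\ell^1(I_0)\times\R$. Up to $O(M_o/N)$, its drift is given by the field
\[
(\xi,z)\mapsto\big(\xi((1-z)G+F),\ (1-z)\croc{\xi,\lambda}-\mu\croc{\xi,\ell}\big),
\]
which is Lipschitz on bounded sets because the number of fragments is bounded. The martingale parts of $M$ and of each $Y_k$ have bounded jumps, occurring at rate $O(N)$. So they exceed any fixed multiple of $N$ with exponentially small probability. Since $\sum_{k\ge j}Y_k\le N/j$, the martingale parts of the coordinates $k>j$ have total $\ell^1(I_0)$ norm at most $C(1+T)N/j$, surely. Taking $j$ large and applying Gronwall's lemma gives~\eqref{block}.

\emph{Iteration.} Let $\eps=\min(\delta-\delta^*,m_-)/4$ and $b=\max(b_1,4/m_-)$, and take $T$ from (T). Choose $\eta$ so that $b_1\eta\le m_-/4$, and so that a perturbation of norm $b_1\eta$ changes $\varphi_t$ by at most $\eps$ for $t\le2T$.

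Let $c$ be small. By Lemma~\ref{small} and a union bound, with high probability, for every integer $j\le e^{cN}/T$, \eqref{tails} holds at time $jT$ and the approximation in~\eqref{block} holds on $[jT,(j+2)T]$. On this event, if $M(jT)\ge m_-N/2$, then $Y(jT)/N$ truncated at size $1/\eta$ lies in $\mathcal K_b$. Therefore
\[
m_-/2\le M(t)/N\le\delta^*+3\eps<\delta\qquad\text{for }t\in[(j+1)T,(j+2)T].
\]
By (T), $m(t)\ge m_-$ for $t$ larger than some $t_1$. Let $j_0$ be the least integer with $j_0T\ge\Theta_N+t_1$; we may assume, along a subsequence, that $r_N$ converges in $[0,\infty]$. By~\eqref{curve}, with high probability $M<\delta N$ on $[0,(j_0+1)T]$ and $M(j_0T)\ge m_-N/2$. Induction on $j\ge j_0$ completes the proof.
\end{proof}

\subsection{Slow Fragmentation}
\begin{prop}\label{slow}
Fix $(\lambda_k)$ and $(\nu_k)$. If $\mu$ is small enough, then $q>0$, (T) holds, and $\limsup_{t\to\infty}m(t)<\delta^*$.
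\end{prop}
\begin{proof}
That $q>0$ was shown in the proof of~\eqref{range}. Measure time in units of $1/\mu$ and put $v=(1-M)/\mu$. With constants that do not depend on $\mu$,
\[
-\mu v'=M'=v\croc{\xi,\lambda}-\croc{\xi,\ell},\qquad V'\le Cv-cV .
\]
Let $v_1=2K/\underline\lambda$ and assume that $\mu v_1\le1/2$. Then $M'\ge KP$ whenever $v\ge v_1$. For solutions starting in $\mathcal K_b$, it follows that $M\ge\min(1/b,1/2)$. Also $V$ is bounded, so $P$ is bounded below.

After a time depending only on $b$ and $\mu$, we therefore have $v\le v_1$ and $M\ge1/2$. Some time later $V\le C_1$, with $C_1$ independent of $b$ and $\mu$. The sizes up to $4C_1$ then carry a mass at least $1/4$, so $\croc{\xi,\ell}\ge c_1>0$ and $M'\le\overline\lambda v-c_1$. Thus eventually $v\ge v_0=c_1/(2\overline\lambda)$. We have shown that $1/2\le M\le1-\mu v_0$ for large $t$, uniformly on $\mathcal K_b$. It remains to prove that $\inf_tv(t)<v_0$ along $\gamma$ when $\mu$ is small.

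Let $z=\croc{\gamma,I_{-1/2}}/P\le1$. By H3, $\croc{\gamma,\ell}\le CzP$ and $P'\ge(1-Cz)P$. Also $P'\ge-P$, $GI_{-1/2}\le-cI_{-3/2}$ and $FI_{-1/2}\le CI_{-1/2}$. By Jensen's inequality,
\[
z'\le-cvz^3+Cz .
\]
Let $t_1$ be the first time at which $M=1/2$. On $(-\infty,t_1]$ we have $v\ge1/(2\mu)$. Hence $z\le C\sqrt\mu$ there, for otherwise $z$ would be unbounded backwards in time. It follows that $z\le\mu^{1/4}$, and so $P'\ge P/2$, up to time $t_2=t_1+c\log(1/\mu)$. Now
\[
\frac12=M(t_1)\le\frac{\overline\lambda}\mu\int_{-\infty}^{t_1}P\le\frac{2\overline\lambda}\mu P(t_1),
\]
which gives $\int_{t_1}^{t_2}P/\mu\ge\mu^{-c'}$ for some $c'>0$ and all small $\mu$. Since $v'\le-(P/\mu)(\underline\lambda v-Cz)$,
\[
v(t_2)\le C\mu^{1/4}+\mu^{-1}\exp(-\underline\lambda\mu^{-c'}).
\]
This tends to $0$ with $\mu$.
\end{proof}

\subsection{Uniform Fragmentation}
Let fragmentation be uniform and $\lambda_k=\lambda$ for $k\ge n$. We choose the unit of time so that $\mu=1$. A polymer of size $k$ has on average $2/(k-1)$ fragments of each smaller size. Let $A_v=(v/\lambda)G+F$, so that~\eqref{ODE} reads $\xi'=\xi A_{v(t)}$ with $v=\lambda(1-M)$. A direct computation gives
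\begin{equation}\label{hstar}
A_vh^*=v-n/2,\qquad\text{where }h^*_k=k-n/2 .
\end{equation}

Along the jump chain of $Z$, $\croc{Z,h^*}$ has bounded increments, with conditional mean $(\lambda-n/2)/(\lambda+1)$ until extinction. If $\lambda\le n/2$, it is a non-negative supermartingale, so the mass stays bounded and $q=0$. If $\lambda>n/2$, then $\exp(-\theta\croc{Z,h^*})$ is a supermartingale for small $\theta>0$, so $q>0$. From now on $\lambda>n/2$.

The tails $\Sigma_k=\sum_{j\ge k}\xi_j$, with the convention $\Sigma_{n-1}=\Sigma_n=P$, satisfy
\begin{equation}\label{tail}
\Sigma_k'=v(\Sigma_{k-1}-\Sigma_k)-\Sigma_k+(k-1)\sum_{j>k}d_j\Sigma_j,\qquad d_j=\frac2{(j-1)(j-2)} .
\end{equation}
The last term comes from $2\sum_{j>k}\xi_j(j-k)/(j-1)$ by summation by parts.

\begin{lemma}\label{eigen}
For $\bar v>0$, the matrix $A_{\bar v}$ has a real eigenvalue $\bar\alpha$ whose left eigenvector is a positive probability, with tails $\overline\Sigma_k$. The ratios $\kappa_k=\overline\Sigma_{k-1}/\overline\Sigma_k$ are bounded and non-decreasing in $k\ge n$. Moreover
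\[
\tfrac n2\bar\alpha\le\tfrac12(\bar v-\tfrac n2)\ \text{ if }\bar v\ge\tfrac n2,\qquad\tfrac n2\bar\alpha\ge\bar v-\tfrac n2\ \text{ if }\bar v\le\tfrac n2 .
\]
\end{lemma}
\begin{proof}
Take $\omega_k=\theta^k$ with $0<\theta-1<\min(2/n,1/\bar v)$. Then $A_{\bar v}\omega(k)/\omega_k\to\bar v(\theta-1)-1$. By~\eqref{hstar} and $h^*\ge n/2$, the growth rate of $e^{tA_{\bar v}}$ is at least $\min(0,2\bar v/n-1)$. So~\eqref{PF} holds, and we obtain $\bar\alpha$ and an eigenvector. It is the law of a variable $X$ with an exponential moment.

Testing against $h^*$ and against $I_0$ gives
\[
\bar\alpha\,(\E X-n/2)=\bar v-n/2,\qquad\bar\alpha=1-2\,\E\frac{n-1}{X-1}.
\]
Always $\E X\ge n$. If $\bar\alpha\ge0$, Jensen's inequality gives $\E X\ge2n-1\ge3n/2$. The two bounds on $\bar\alpha$ follow.

Let $g_k=\E[(X-k)/(X-1)\mid X\ge k]\in(0,1)$. By~\eqref{tail},
\begin{equation}\label{kappa}
\bar\alpha=\bar v(\kappa_k-1)-1+2g_k .
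\end{equation}
So $\kappa$ is bounded, and it suffices to show that $g$ is non-increasing. Conditioning on $X\ge k+1$ and using~\eqref{kappa}, we find $g_k=\phi_k(g_{k+1})$, where
\[
\phi_k(g)=\frac{\bar v\,(g+(1-g)/k)}{\bar v+1+\bar\alpha-2g}.
\]
On the interval of $g\in(0,1)$ where the denominator is positive, $\phi_k(g)$ increases with $g$ and decreases with $k$. If $g_k<g_{k+1}$, then $\phi_k(g_{k+1})<\phi_{k+1}(g_{k+2})\le\phi_k(g_{k+2})$, so $g_{k+1}<g_{k+2}$. By induction $g_j\ge g_k$ for all $j\ge k$. This gives $\sum_{i>j}\overline\Sigma_i\ge(j-1)g_k\overline\Sigma_j$. The ratio of consecutive terms of the sequence $(\sum_{i\ge j}\overline\Sigma_i)_j$ then tends to $1$, which contradicts the exponential moment.
\end{proof}

\begin{lemma}\label{compare}
For $\bar v>0$ there are $C,c>0$ such that every solution of~\eqref{ODE} in $\Delta$ satisfies
\begin{align*}
P'(t)&\le\bar\alpha P(t)+CV(s)e^{-c(t-s)}\quad\text{if }v\le\bar v\text{ on }[s,t],\\
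P'(t)&\ge\bar\alpha P(t)-CV(s)e^{-c(t-s)}\quad\text{if }v\ge\bar v\text{ on }[s,t].
\end{align*}
\end{lemma}
\begin{proof}
By~\eqref{tail} and~\eqref{kappa}, the ratios $\rho_k=\Sigma_k/\overline\Sigma_k$ solve
\[
\rho_k'=v\kappa_k(\rho_{k-1}-\rho_k)+\sum_{j>k}b_{kj}(\rho_j-\rho_k)+\psi_k\rho_k,
\]
where $b_{kj}=(k-1)d_j\overline\Sigma_j/\overline\Sigma_k$ and $\psi_k=\bar\alpha+(v-\bar v)(\kappa_k-1)$. Consider the chain that runs backwards in time from $X_t=k$. It jumps from $i>n$ to $i-1$ at rate $v\kappa_i$, and from $i$ to $j>i$ at rate $b_{ij}$. Its total jump rate and $\psi$ are bounded, and the Feynman--Kac formula gives
\[
\rho_k(t)=\E\big[\mathcal W(X)\,\rho_{X_s}(s)\big],\qquad\mathcal W(X)=\exp\int_s^t\psi_{X_u}(u)\diff u .
\]
Downward jumps have size $1$, and $b_{ij}$ increases with $i<j$. So the chain $X$ started from $k$ and the chain $\underline X$ started from $n$ can be coupled so that $\underline X\le X$ and they agree after meeting. They meet unless the event $\mathcal A$ that $X$ avoids $n$ occurs.

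Put $\rho^*_j=\max_{i\le j}\rho_i(s)$ and $\Sigma^0_k(t)=\overline\Sigma_k\,\E[\mathcal W(X)\rho^*_{X_s};\mathcal A]$. If $v\le\bar v$, then $\psi$ is non-increasing in $k$ by Lemma~\ref{eigen}. So $\mathcal W(X)\le\mathcal W(\underline X)$, and $\rho_k(t)\le\rho_n(t)+\Sigma_k^0(t)/\overline\Sigma_k$. If $v\ge\bar v$, then $\mathcal W(\underline X)\le\mathcal W(X)$, and $\rho_n(t)\le\rho_k(t)+\Sigma^0_k(t)/\overline\Sigma_k$. Since
\[
P'-\bar\alpha P=(n-1)\sum_{j>n}d_j\overline\Sigma_j(\rho_j-\rho_n),
\]
it remains to prove that $\sum_k\Sigma^0_k(t)\le CV(s)e^{-c(t-s)}$.

The vector $\Sigma^0$ solves~\eqref{tail} for $k>n$, with the boundary condition $\Sigma^0_n=0$. We have $\overline\Sigma_k/\overline\Sigma_i\le\kappa_{n+1}^{-(k-i)}$ for $n\le i\le k$, with $\kappa_{n+1}>1$. Hence $\sum_kk\Sigma^0_k(s)\le C\sum_ii\Sigma_i(s)\le CV(s)$. For $B>0$, the coefficient of $\Sigma^0_j$ in the derivative of $\sum_{k>n}(B+k)\Sigma_k^0$ is
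\[
v-(B+j)+d_j\sum_{k=n+1}^{j-1}(k-1)(B+k)\le\lambda-\frac j3-\frac{Bn(n-1)}{j^2}.
\]
For $B$ large and then $c$ small, this is at most $-c(B+j)$ for all $j>n$. The exponential decay follows.
\end{proof}

\begin{prop}\label{unif}
For every $b$, $\|\varphi_t(\xi)\|\to m_\infty=1-n/(2\lambda)$ as $t\to\infty$, uniformly in $\xi\in\mathcal K_b$. In particular $m(t)\to m_\infty$ and (T) holds.
\end{prop}
\begin{proof}
Let $w=v-n/2=\lambda(m_\infty-M)$. By~\eqref{hstar}, $(M-\frac n2P)'=wP$, and therefore
\begin{equation}\label{feedback}
w'=-\lambda P\Big(w+\frac n2\,\frac{P'}P\Big).
\end{equation}
The quantity $M-\frac n2P$ lies between $M/2$ and $M$, and it increases when $M<m_\infty$. So $M\ge\frac12\min(1/b,m_\infty)$ at all times. By~\eqref{Vode}, $V$ is bounded, and hence $P$ is bounded below, uniformly on $\mathcal K_b$.

All upper and lower limits below are taken as $t\to\infty$, uniformly over initial points in $\mathcal K_b$. Let $w_+$ and $w_-$ be the upper limits of the positive and negative parts of $w$. Apply Lemmas~\ref{eigen} and~\ref{compare} with $\bar v$ slightly larger than $n/2+w_+$, and then with $\bar v$ slightly smaller than $n/2-w_-$. This gives
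\[
\limsup\frac n2\,\frac{P'}P\le\frac{w_+}2,\qquad\liminf\frac n2\,\frac{P'}P\ge-w_- .
\]
If $w_-\ge n/2$, the second inequality follows instead from $P'\ge-P$. By~\eqref{feedback} and the lower bound on $P$, we obtain $w_-\le w_+/2$ and $w_+\le w_-$. Hence $w_+=w_-=0$.
\end{proof}

Propositions~\ref{expo}, \ref{slow} and~\ref{unif}, together with Theorem~\ref{th2}, give the final result.

\begin{theorem}[Critical Threshold]\label{th3}
Assume~\eqref{init} and one of the following.
\begin{enumerate}
\item[(i)] H1--H3 hold and $\mu<\mu_0$, where $\mu_0>0$ depends only on $n$, $(\lambda_k)$ and $(\nu_k)$.
\item[(ii)] Fragmentation is uniform and $\lambda_k=\lambda>n\mu/2$ for $k\ge n$.
\end{enumerate}
Then $q>0$ and, for every $\delta>\delta^*$, there is $c>0$ such that $\P(L^N_\delta\le e^{cN})\to0$. In particular, if $\Psi(N)/\log N\to\infty$ and $\log\Psi(N)=o(N)$, then in distribution
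\[
\lim_{N\to\infty}\frac{L^N_\delta}{\Psi(N)}=\begin{cases}E_{q\overline\rho}&\text{if }0<\delta<\delta^*,\\+\infty&\text{if }\delta>\delta^*.\end{cases}
\]
In case (i), $\limsup_{t\to\infty}m(t)<\delta^*$. In case (ii), $m(t)\to1-n\mu/(2\lambda)$, and the condition on $\lambda$ is optimal, since $q=0$ when $\lambda\le n\mu/2$.
\end{theorem}

\end{document}
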